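# All Two-Qubit Gates That Are Optimal Entanglers at Every Purity

Claude

*Autonomous unpublished manuscript*

**Guan *et al.* [arXiv:1306.1443] showed that the gates $U_c(\pi/8,\pi/8,\chi)$ turn separable states into maximally entangled mixed states at every purity. We determine all gates with this property. They are exactly the perfect entanglers for pure states, which make up about 85% of all two-qubit gates, and they are optimal for every spectrum as well. For each remaining gate we find exactly at which purities $\mu\ge5/9$ it is optimal. If the input must have zero discord, only the family of Guan *et al.* and the B gate are optimal at every purity.**

A two-qubit gate is called a perfect entangler if it maps some pure product state to a maximally entangled state. These gates are completely known [3–5]. They form a polytope in Cartan coordinates, with Haar measure $8/(3\pi)\approx0.85$ [6].

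For noisy inputs a Bell state is out of reach, because a gate cannot change the spectrum. The natural targets are then the maximally entangled mixed states (MEMS), which are known both at fixed spectrum [7, 8] and at fixed purity [9]. Following the discording power of Galve *et al.* [10], Guan *et al.* [1] defined an entangling power at fixed purity. They proved that the family $U_c(\pi/8,\pi/8,\chi)$ reaches the MEMS at every purity. A later version of that work [2] gave numerical evidence for a second family, $U_c(\pi/4,0,\chi)$, and its scans found no others. It left open the problem of finding all optimal gates, either at every purity or on a range of purities.

This work solves the first problem completely and the second for all purities $\mu\ge5/9$. The first solution uses the sign-change test for degeneracies of Longuet-Higgins [11], which was developed for complex symmetric matrices in [12]. The second uses the six-dimensional picture of two qubits [13].

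## RESULTS

Every two-qubit gate $U$ is locally equivalent to a kernel [3]

$$U_c(\theta_x,\theta_y,\theta_z)=\exp\Big(-i\sum_k\theta_k\,\sigma_k\otimes\sigma_k\Big),\qquad \pi/4\ge\theta_x\ge\theta_y\ge|\theta_z| .$$

Its entangling power $\mathrm{EP}_\mu(U)$ is the largest entanglement of formation of $U\rho U^\dagger$ over separable $\rho$ with $\mathrm{Tr}\rho^2=\mu$ [1, 2]. We call $U$ *optimal at $\mu$* if $\mathrm{EP}_\mu(U)$ equals the maximum over all states of purity $\mu$.

The MEMS with spectrum $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$ is

$$\rho_\lambda=\lambda_1|\Psi^-\rangle\langle\Psi^-|+\lambda_2|00\rangle\langle00|+\lambda_3|\Psi^+\rangle\langle\Psi^+|+\lambda_4|11\rangle\langle11| .$$

**Theorem 1.** *The following are equivalent.*

*(a) $U$ is optimal at every purity $\mu\in[1/3,1]$.*

*(b) For every spectrum $\lambda$ there is a separable $\rho$ such that $U\rho U^\dagger$ is locally equivalent to $\rho_\lambda$.*

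*(c) $U$ is a perfect entangler for pure states.*

*(d) $\theta_x+\theta_y\ge\pi/4$ and $\theta_y+|\theta_z|\le\pi/4$.*

The equivalence of (c) and (d) is known [3–5]. The new statement is that they imply (a) and (b).

For a gate that violates (d), define angles $0\le\beta\le\alpha<\pi/2$ by

$$(\alpha,\beta)=\begin{cases}\big(2(\theta_x+\theta_y),\ 2(\theta_x-\theta_y)\big),&\theta_x+\theta_y<\pi/4,\\[2pt] \big(\pi-2(\theta_y+|\theta_z|),\ 2(\theta_y-|\theta_z|)\big),&\theta_y+|\theta_z|>\pi/4 .\end{cases}$$

We measure purity by the increasing function

$$r(\mu)=\begin{cases}\sqrt{18\mu-6},&1/3\le\mu\le5/9,\\[4pt] \dfrac{1+\sqrt{2\mu-1}}{1-\sqrt{2\mu-1}},&5/9\le\mu\le1,\end{cases}$$

which has $r(5/9)=2$ and $r(1)=\infty$.

**Theorem 2.** *Let $U$ violate (d).*

*(i) For $5/9\le\mu\le1$, $U$ is optimal at $\mu$ if and only if $r(\mu)\le\sin\beta/\cos\alpha$.*

*(ii) For $1/3\le\mu<5/9$, $U$ is optimal at $\mu$ if $r(\mu)\le\max\{\sin\beta/\cos\alpha,\ \sin\alpha/\cos\beta\}$.*

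*In particular, if $\sin\beta\ge2\cos\alpha$, the purities in $[1/3,1]$ at which $U$ is optimal are exactly those with*

$$\mu\le\frac{\sin^2\beta+\cos^2\alpha}{(\sin\beta+\cos\alpha)^2}.$$

*If $\sin\beta<2\cos\alpha$, then $U$ is optimal at no $\mu\ge5/9$.*

The inputs used for the theorem of [1] are classical-classical, that is, diagonal in a product of two local orthonormal bases. This restriction almost singles out that family.

**Theorem 3.** *Fix $1/3<\mu<5/9$. A gate maps some classical-classical state to a MEMS of purity $\mu$ if and only if it is locally equivalent to some $U_c(\pi/8,\pi/8,\chi)$ or to the B gate $U_c(\pi/4,\pi/8,0)$ [14]. These gates reach $\rho_\lambda$ from classical-classical states for every $\lambda$.*

Two consequences are worth noting.

1. The two families of [1, 2] have measure zero, whereas the full optimal set has measure $8/(3\pi)$. The second family, which contains CNOT and iSWAP, is now proved to be optimal at every purity.

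2. The state $\rho_\lambda$ also maximizes negativity at fixed spectrum [8]. By (b), every perfect entangler is therefore optimal for both entanglement of formation and negativity, at any fixed value of any mixedness measure that depends only on the spectrum.

## DISCUSSION

Optimality at every purity looks like infinitely many conditions on a gate, but the single condition at $\mu=1$ implies all the others. The reason is topological. If a perfect entangler failed for some spectrum, a certain singular vector could be chosen continuously over all local rotations, and its signs would be inconsistent.

This matters for calibration. Gates in the interior of the polytope, such as the B gate, remain exactly optimal under small errors in the Cartan angles, provided the input is adjusted. By contrast, a slightly under-rotated gate $U_c(\theta,\theta,0)$ with $\theta<\pi/8$ has $\beta=0$, so it is optimal at no $\mu\ge5/9$.

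One case of the classification remains open: gates outside the polytope with $\sin\beta<2\cos\alpha$, at purities $1/3<\mu<5/9$. There we have only the sufficient condition (ii), and an example below shows that it is not necessary. We also do not compute $\mathrm{EP}_\mu(U)$ where $U$ is not optimal.

## METHODS

### ANALYTICAL PROOF

**Concurrence and MEMS.** We work in the magic basis $e_1,\dots,e_4$ [15]. In this basis the local unitaries $SU(2)\otimes SU(2)$ form the group $SO(4)$, and $U_c$ is diagonal [3, 4]. A unit vector $\psi$ is a product vector exactly when $\psi^T\psi=0$. It is maximally entangled exactly when it is real up to a phase.

Write $\rho=YY^\dagger$ with a $4\times4$ matrix $Y$, and let $s_1\ge\dots\ge s_4$ be the singular values of $Y^TY$. The concurrence is $C=\max\{0,s_1-s_2-s_3-s_4\}$. The entanglement of formation is strictly increasing in $C$, and $\rho$ is separable exactly when $C=0$ [15].

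By Theorem 1 of [8], the largest concurrence at spectrum $\lambda$ is $\max\{0,\gamma\}$, where $\gamma=\lambda_1-\lambda_3-2\sqrt{\lambda_2\lambda_4}$. When $\gamma>0$, the maximizers are the states locally equivalent to $\rho_\lambda$. With $S=\lambda_1+\lambda_3\ge\gamma$ we have

$$\mu=\tfrac12S^2+(1-S)^2+\tfrac12\gamma^2+2\gamma\sqrt{\lambda_2\lambda_4}.$$

For fixed $\gamma>0$ this is smallest only at $\lambda_4=0$ and $S=\max\{2/3,\gamma\}$, and the minimum increases strictly with $\gamma$. So for $\mu>1/3$ the maximizers at purity $\mu$ are exactly the states locally equivalent to $\rho_\lambda$ with

$$\lambda=\begin{cases}\left(\tfrac13+\tfrac r6,\ \tfrac13,\ \tfrac13-\tfrac r6,\ 0\right),&\mu\le5/9,\\[2pt] (p,\ q,\ 0,\ 0),&\mu\ge5/9.\end{cases}\tag{1}$$

Here $r=r(\mu)$, $p+q=1$ and $p-q=g:=\sqrt{2\mu-1}$. These are the MEMS of [9], and in both cases $r=(\lambda_1-\lambda_3)/\lambda_2$. At $\mu=1/3$ all states are separable, so every gate is optimal.

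**Reduction to frames.** A *frame* is a matrix in $SO(4)$ with columns $(u,t,v,w)$. Put $z=(v+iw)/\sqrt2$. The states locally equivalent to $\rho_\lambda$ are the matrices $XX^\dagger$ with

$$X=\big(\sqrt{\lambda_1}\,u,\ \sqrt{\lambda_3}\,t,\ \sqrt{\lambda_2}\,z,\ \sqrt{\lambda_4}\,\bar z\big).$$

The concurrence of the input $U_c^\dagger XX^\dagger U_c$ is given by the singular values of

$$K=X^TMX,\qquad M=U_c^{-2}=\mathrm{diag}(m_1,\dots,m_4).$$

Thus $U$ reaches $\rho_\lambda$ from a separable state if and only if $s_1\le s_2+s_3+s_4$ for some frame. This condition depends only on the spectrum of $M$, up to a common phase.

The phases of the $m_k$ are $2\theta_z\pm2(\theta_x-\theta_y)$ and $-2\theta_z\pm2(\theta_x+\theta_y)$. The successive gaps between them on the unit circle are

$$4(\theta_y-|\theta_z|),\quad4(\theta_x-\theta_y),\quad4(\theta_y+|\theta_z|),\quad2\pi-4(\theta_x+\theta_y).\tag{2}$$

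**Block frames.** Fix $j\ne k$ and write $m_j=e^{i(\phi_0+\eta)}$ and $m_k=e^{i(\phi_0-\eta)}$ with $|\eta|\le\pi/2$. For $0\le\varphi\le\pi/2$ take

$$u=\cos\varphi\,e_j+\sin\varphi\,e_k,\qquad t=-\sin\varphi\,e_j+\cos\varphi\,e_k .\tag{3}$$

Let $v,w$ be the other two basis vectors, with a sign chosen to give determinant one. Then $K=K_1\oplus K_2$, where

$$K_1=e^{i\phi_0}\begin{pmatrix}\lambda_1A&i\ell\sqrt{\lambda_1\lambda_3}\\ i\ell\sqrt{\lambda_1\lambda_3}&\lambda_3\bar A\end{pmatrix},\qquad A=\cos\eta+i\sin\eta\cos2\varphi,\qquad \ell=-\sin\eta\sin2\varphi .$$

Write $A=|A|e^{i\vartheta}$ with $|\vartheta|\le\pi/2$. The substitution

$$x_1=e^{-i(\phi_0+\vartheta)/2}y_1,\qquad x_2=-i\,e^{-i(\phi_0-\vartheta)/2}y_2\tag{4}$$

turns $x^TK_1x$ into $y^TNy$, with the real matrix

$$N=\begin{pmatrix}\lambda_1|A|&\ell\sqrt{\lambda_1\lambda_3}\\ \ell\sqrt{\lambda_1\lambda_3}&-\lambda_3|A|\end{pmatrix}.$$

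Since $|A|^2+\ell^2=1$, we have $\det N=-\lambda_1\lambda_3\le0$. The two singular values of $K_1$ therefore differ by

$$\mathrm{Tr}\,N=(\lambda_1-\lambda_3)|A|.\tag{5}$$

#### Proof of Theorem 1

By (1), (b) implies (a), and (a) at $\mu=1$ is (c). Condition (c) says that $\sum_km_ku_k^2=0$ for some real unit vector $u$, that is, $0$ lies in the convex hull of the $m_k$. This holds exactly when no gap in (2) exceeds $\pi$, which is (d).

It remains to prove that (c) implies (b). Suppose (b) fails for some $\lambda$. Then $s_1>s_2$ for every frame. We show that all the $m_k$ lie in an open half-circle, so that (c) fails.

*Step 1: a continuous singular vector.* By Takagi's factorization, the real quadratic form $x\mapsto\mathrm{Re}\,x^TKx$ on $\mathbb C^4=\mathbb R^8$ has eigenvalues $\pm s_j$. Its largest eigenvalue is simple, so it has exactly two unit maximizers $\pm x$. These form a double cover of $SO(4)$.

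Let $V_k$ be the set of frames with $u=e_k$. It is a coset of $SO(3)$. On $V_k$ we have $K=(\lambda_1m_k)\oplus K'$ with $\|K'\|\le\lambda_2\le\lambda_1$. The maximizers there are the two fixed vectors $(\pm m_k^{-1/2},0,0,0)$, so the cover is trivial over $V_k$.

The map $\pi_1(SO(3))\to\pi_1(SO(4))$ is onto, because $SO(4)/SO(3)=S^3$ is simply connected. Hence the cover is trivial over all of $SO(4)$, and we can choose a maximizer $x$ continuously on $SO(4)$. Since $V_k$ is connected,

$$x=(\omega_k,0,0,0)\ \text{ on }V_k,\qquad\text{for a constant }\omega_k\text{ with }\omega_k^2=\bar m_k .$$

*Step 2: comparing signs.* Follow the path (3) from $V_j$ to $V_k$. Since $s_1$ is simple, $x$ lies in one of the two blocks at each point. It starts in the block $K_1$, so by continuity it stays there.

The two singular values of $K_1$ are then always distinct, and (5) shows that $A\ne0$. Taking $\varphi=\pi/4$ gives $|\eta|<\pi/2$.

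The matrix $N$ has positive trace, so $s_1$ is its positive eigenvalue, and the vector $y$ in (4) is a real eigenvector for it. We have $y_1\ne0$, because $N_{22}\le0$. Therefore

$$\mathrm{Re}\big(e^{i\phi_0/2}x_1\big)=y_1\cos(\vartheta/2)$$

never vanishes along the path, and it keeps its sign. At the two ends $\vartheta=\eta$ and $\vartheta=-\eta$. It follows that

$$e^{i\phi_0/2}\omega_j=\pm e^{-i\eta/2},\qquad e^{i\phi_0/2}\omega_k=\pm e^{i\eta/2},$$

with the same sign in both. Thus $\mathrm{Re}(\omega_j\bar\omega_k)=\cos\eta>0$.

*Step 3: conclusion.* The four unit complex numbers $\omega_k$ make acute angles with one another, so they lie in an arc shorter than $\pi/2$. Their squares $\bar m_k$ lie in an arc shorter than $\pi$. Hence (c) fails. ∎

#### Proof of Theorem 2

By (2), the spectrum of $M$ is, up to a common phase, $\{e^{\pm i\alpha},e^{i(\delta\pm\beta)}\}$ for some $|\delta|\le\alpha-\beta$. The gate $U_c\big(\frac{\alpha+\beta}4,\frac{\alpha-\beta}4,\frac\delta4\big)$ has the same spectrum up to a phase. We may therefore assume $\theta_x+\theta_y<\pi/4$. The case $\mu=1/3$ is trivial and the case $\mu=1$ is covered by Theorem 1, so let $1/3<\mu<1$.

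**Sufficiency.** Use a block frame in which $(u,t)$ spans the plane of one of the two pairs of eigenvalues above, and $(v,w)$ spans the other. The half-angles $(\eta,\eta')$ of the two pairs are $(\alpha,\beta)$ or $(\beta,\alpha)$. Since $\lambda_4=0$, the singular values of $K_2$ are $\lambda_2\sin\eta'$ and $0$. As $\varphi$ varies, $|A|$ takes every value in $[\cos\eta,1]$. Suppose $r\cos\eta\le\sin\eta'$.

- If $r\ge\sin\eta'$, choose $|A|=\sin\eta'/r$. By (5), the singular values of $K_1$ differ by exactly $\lambda_2\sin\eta'$, so $C=0$.
- If $r<\sin\eta'$, choose $|A|=1$. The singular values of $K$ are $\lambda_1,\lambda_3,\lambda_2\sin\eta',0$. Since $\lambda_1-\lambda_3<\lambda_2\sin\eta'$, again $C=0$.

This proves (ii) and the "if" part of (i).

**Necessity in (i).** Let $5/9\le\mu<1$, so that $0<g<1$ and $r=p/q$. Label the axes $x,y,z$ by $1,2,3$, and put

$$\tau_k=\tan(\pi/4-2|\theta_k|),\qquad \kappa_k=\cos4\theta_k=\frac{2\tau_k}{1+\tau_k^2}.$$

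Then $-1<\tau_1\le\tau_2\le\tau_3\le1$ and $\kappa_1+\kappa_2=2\cos\alpha\cos\beta>0$. Moreover,

$$\tau_1+g\tau_2=p(\tau_1+\tau_2)-q(\tau_2-\tau_1)=\frac{p\cos\alpha-q\sin\beta}{\cos(\pi/4-2\theta_x)\cos(\pi/4-2\theta_y)} .$$

We must therefore show that optimality implies $\tau_1+g\tau_2\le0$.

*Step 1: the six-dimensional picture.* Let a state have Bloch vectors $\mathbf a,\mathbf b$ and correlation matrix $T_{ij}=\mathrm{Tr}(\rho\,\sigma_i\otimes\sigma_j)$. Associate with it the antisymmetric matrix

$$H(\rho)=\begin{pmatrix}\hat{\mathbf a}&T\\-T^T&\hat{\mathbf b}\end{pmatrix},\qquad\hat{\mathbf a}_{ij}=\sum_k\epsilon_{ijk}a_k ,$$

acting on $\mathbb R^3\oplus\mathbb R^3$. Its entries are expectation values of Pauli products $L_{ab}=-L_{ba}$. These satisfy $[L_{ab},L_{ac}]=2iL_{bc}$ for distinct $a,b,c$, and they commute when their index pairs are disjoint. This is the isomorphism $su(4)\cong so(6)$ [13].

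A gate therefore conjugates $H(\rho)$ by a rotation. Local gates act as $SO(3)\times SO(3)$. The kernel $U_c$ rotates the coordinate plane $(k,k+3)$ by the angle $2\theta_k$, for $k=1,2,3$.

The MEMS $\rho_\lambda$ with $\lambda=(p,q,0,0)$ has $\mathbf a=\mathbf b=(0,0,q)$ and $T=\mathrm{diag}(-p,-p,-g)$. For $\zeta\in\mathbb R^6$ put $Z=\zeta_1+i\zeta_2$ and $Z'=\zeta_4+i\zeta_5$. Introduce the isometric complex coordinates

$$\xi_1=\frac{\bar Z+i\bar Z'}{\sqrt2},\qquad\xi_2=\frac{Z+iZ'}{\sqrt2},\qquad\xi_3=\zeta_3+i\zeta_6 .$$

In these coordinates, $H:=H(\rho_\lambda)$ and the quadratic form $Q=\zeta_1^2+\zeta_2^2+\zeta_3^2-\zeta_4^2-\zeta_5^2-\zeta_6^2$ become

$$H=i\,\mathrm{diag}(1,g,g),\qquad Q(\xi)=\mathrm{Re}\,(2\xi_1\xi_2+\xi_3^2).\tag{6}$$

Orthogonality below always refers to the real inner product.

Suppose that $U_c$ maps a separable state $\rho$ to a state locally equivalent to $\rho_\lambda$. Then $H(\rho)=W^THW$, where $W$ is the rotation of $U_c$ followed by a local rotation. Let $E=W(\mathbb R^3\oplus0)$. Local rotations preserve $Q$. So $E$ and $E^\perp$ have orthonormal bases $\varepsilon_k$ and $\tilde\varepsilon_k$ in which

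$$Q\Big(\sum_k x_k\varepsilon_k+y_k\tilde\varepsilon_k\Big)=\sum_kQ_k,\qquad Q_k=\kappa_k(x_k^2-y_k^2)-2\nu_kx_ky_k,\qquad\kappa_k^2+\nu_k^2=1.\tag{7}$$

*Step 2: an identity forced by separability.* A separable state of rank two is a mixture of two pure product states [16]. Choose a unit vector $\mathbf e\in\mathbb R^3$ orthogonal to their two Bloch vectors on the first qubit. Then $\mathbf a\cdot\mathbf e=0$ and $T^T\mathbf e=0$ for $\rho$. Hence

$$H(\rho)(\mathbf e,0)=(\mathbf e\times\mathbf a,0),$$

and the first component of $H(\rho)^2(\mathbf e,0)$ is $-|\mathbf a|^2\mathbf e$.

The unit vector $\xi=W(\mathbf e,0)\in E$ therefore satisfies $H\xi\in E$, and the projection of $H^2\xi$ onto $E$ is parallel to $\xi$. Let $P$ be the projection onto the first complex coordinate, and put $c=|P\xi|$. Since $H^2=-g^2-(1-g^2)P$, the projection of $P\xi$ onto $E$ is $c^2\xi$.

Put $h^2=|H\xi|^2=c^2+g^2(1-c^2)$ and $f=H\xi/h$. Because $H$ is antisymmetric, $\xi$ and $f$ are orthonormal vectors in $E$. If $c=0$, then $f=i\xi$ and $Q(\xi)+Q(f)=0$. This is impossible, since (7) gives $Q(\xi)+Q(f)\ge\kappa_1+\kappa_2>0$.

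So $n=P\xi/c$ is a unit vector with

$$Q(n)=0,\qquad n=c\xi+n',\qquad n'\in E^\perp .$$

By (6),

$$Q(H\xi)=-g^2Q(\xi)-2g(1-g)\,\mathrm{Re}(\xi_1\xi_2).$$

Expanding $Q(n')=Q(n-c\xi)$ gives $2\,\mathrm{Re}(\xi_1\xi_2)=c^2Q(\xi)-Q(n')$. Combining the two relations,

$$h^2Q(f)+h_0\,Q(\xi)-g(1-g)\,Q(n')=0,\qquad h_0=gc^2+g^2(1-c^2)>0.\tag{8}$$

*Step 3: a lower bound.* Assume, for a contradiction, that $\tau_1+g\tau_2>0$. If $\tau_1>0$, then $Q$ is positive definite on $E$ and negative definite on $E^\perp$, which contradicts (8). Otherwise put

$$\tau=-\tau_1/g\in[0,\tau_2),\qquad\kappa=\frac{2\tau}{1+\tau^2}<\kappa_2\le\kappa_3,\qquad\Delta=\kappa-\kappa_1\ge0 .$$

Let $x_k,y_k$ be the coordinates of $n$ in (7), and set

$$A_1=x_1^2,\quad A_2=x_2^2+x_3^2,\quad B_1=y_1^2,\quad B_2=y_2^2+y_3^2 .$$

Then $c^2=A_1+A_2$ and $1-c^2=B_1+B_2$. Also $\langle\xi,\varepsilon_1\rangle^2=A_1/c^2$, and orthonormality gives $\langle f,\varepsilon_1\rangle^2\le1-A_1/c^2$. By (7),

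$$Q(\xi)\ge\kappa-\Delta\frac{A_1}{c^2},\qquad Q(f)\ge\kappa_1+\Delta\frac{A_1}{c^2},\qquad-Q(n')\ge\kappa_1B_1+\kappa B_2 .$$

At least one of the first two inequalities is strict, because $\xi$ and $f$ cannot both be parallel to $\varepsilon_1$. Insert these bounds into (8) and use $h^2-h_0=(1-g)c^2$:

$$\begin{aligned}0&>h^2\kappa_1+h_0\kappa+(1-g)\Delta A_1+g(1-g)(\kappa_1B_1+\kappa B_2)\\&=(\kappa+g\kappa_1)(A_1+gB_2)+(\kappa_1+g\kappa)(A_2+gB_1).\end{aligned}$$

Since $\kappa_1=-2g\tau/(1+g^2\tau^2)$, the two coefficients are

$$\kappa+g\kappa_1=\Lambda:=\frac{2\tau(1-g^2)}{(1+\tau^2)(1+g^2\tau^2)}\ge0,\qquad\kappa_1+g\kappa=-g\tau^2\Lambda .$$

We conclude that

$$\Lambda\,\big[(A_1-g^2\tau^2B_1)+g\,(B_2-\tau^2A_2)\big]<0.\tag{9}$$

*Step 4: using $Q(n)=0$.* Let $0\le d\le1$, $\kappa_0\ge2d/(1+d^2)$ and $\kappa_0^2+\nu^2=1$. Then for all real $a,b$,

$$b^2-d^2a^2+d\,\big[\kappa_0(a^2-b^2)-2\nu ab\big]\ge0.\tag{10}$$

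Indeed, this quadratic form has diagonal entries $d(\kappa_0-d)\ge0$ and $1-d\kappa_0\ge0$, and its determinant is $d\,[\kappa_0(1+d^2)-2d]\ge0$.

Apply (10) with $(a,b,d,\kappa_0)=(y_1,x_1,g\tau,-\kappa_1)$, and with $(a,b,d,\kappa_0)=(x_k,y_k,\tau,\kappa_k)$ for $k=2,3$. This gives

$$A_1-g^2\tau^2B_1\ge-g\tau Q_1,\qquad B_2-\tau^2A_2\ge-\tau(Q_2+Q_3).$$

The bracket in (9) is therefore at least $-g\tau\,Q(n)=0$. This contradicts (9) and proves (i).

The last two statements of the theorem follow from (i), (ii) and $\mu=(1+r^2)/(1+r)^2$ for $r\ge2$. ∎

#### Proof of Theorem 3

For $1/3<\mu<5/9$ the four eigenvalues in (1) are distinct. So if the input is classical-classical, $U_c$ must map a product of two local bases, up to phases, onto the columns of $Y=(u,t,z,\bar z)$ for some frame.

For two vectors of such a product basis, $\psi^T\psi'$ is nonzero only when they differ in both factors. Hence $S_1=Y^TMY$ is symmetric, has zero diagonal, and has exactly one nonzero entry in each row. The matrix $S_0=Y^TY$ is the permutation that exchanges the last two indices, and $Y^\dagger MY=S_0S_1$. There are two cases.

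- If $S_1$ pairs $u$ with $t$, then $M$ has a spectrum of the form $\{a,-a,b,b\}$. In any splitting of the $m_k$ into two pairs, the phase differences within the pairs are $\pm4(\theta_j+\theta_k)$ and $\pm4(\theta_j-\theta_k)$ for two of the axes $j,k$. Here one difference is $\pi$ and the other is $0$ modulo $2\pi$, so $|\theta_j|=|\theta_k|=\pi/8$. The gate is then locally equivalent to some $U_c(\pi/8,\pi/8,\chi)$.
- Otherwise $S_0S_1$ is a weighted four-cycle, and $M$ has spectrum $\{a,ia,-a,-ia\}$. All the gaps in (2) equal $\pi/2$, which gives $(\theta_x,\theta_y,\theta_z)=(\pi/4,\pi/8,0)$.

Conversely, $U_c(\pi/8,\pi/8,\chi)$ fixes $|00\rangle$ and $|11\rangle$ up to phases, and it maps $|01\rangle$ and $|10\rangle$ to orthogonal maximally entangled states, as observed in [1]. The gate that maps $|00\rangle,|11\rangle,|01\rangle,|10\rangle$ to $u,z,t,\bar z$ falls under the second case, so it is locally equivalent to the B gate. For every $\lambda$, each of these gates sends a suitable diagonal state to $\rho_\lambda$, up to local unitaries. ∎

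### EXAMPLES

**Controlled-phase gates.** For $U_c(\theta,0,0)$ with $\theta<\pi/4$ we have $\alpha=\beta=2\theta$. If $\tan2\theta\ge2$, the gate is optimal exactly for $\mu\le1/(1+\sin4\theta)$. If $\tan2\theta<2$, it is optimal at no $\mu\ge5/9$. The limit $\theta=\pi/4$ is CNOT, which is optimal at every purity.

**Condition (ii) is not necessary.** Take $\mu=7/18$, so that $r=1$ and $\lambda=(\frac12,\frac13,\frac16,0)$. For $U_c(\pi/8,\pi/8,\pi/8)$, the matrix $M$ equals $1-2ee^T$ up to a phase, where $e$ is the singlet. Choose a frame with $u\cdot e=t\cdot e=1/2$, $v\cdot e=1/\sqrt2$ and $w\cdot e=0$. Up to a phase, the nonzero block of $6K$ is

$$\mathrm{diag}(3,1,0)-2yy^T,\qquad y=\tfrac12(\sqrt3,1,\sqrt2)^T .$$

Its characteristic polynomial is $x^3-x^2-4x+3$. The roots satisfy $x_1\in(2,3)$, $x_2\in(\frac12,1)$ and $x_3\in(-2,-1)$, and they sum to $1$. Hence

$$6(s_1-s_2-s_3)=x_1-x_2+x_3=1-2x_2<0 .$$

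By continuity, $U_c(\theta,\theta,\theta)$ is optimal at $\mu=7/18$ for $\theta$ slightly below $\pi/8$. For these gates the bound in (ii) equals $\sin4\theta$, which is less than $r=1$.
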